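\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\def\barM{\overline{\mathcal{M}}}
\def\cU{\mathcal{U}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\fC{\mathfrak{C}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\K{\mathsf{K}}
\def\vir{\mathsf{vir}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\IG}{\mathsf{IG}}
\newcommand{\End}{\mathsf{End}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title{Brill--Noether sixfolds and the slope of $\barM_{18}$}
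\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli space of stable curves of genus 18 has slope less than $6.567$, so the Harris--Morrison Slope Conjecture is false in this genus. The proof pushes forward the top power of the relative canonical class of a family of sixfolds, which parametrize rank 2 bundles with canonical determinant and 9 sections. The main point is that fibers of excess dimension contribute non-negatively. In genus 20, the same construction gives slope less than $6.404$. Our bound does not decide the Kodaira dimension in genus 18.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Slopes}

Which divisor classes on the moduli space of curves are effective? If $D\subset\barM_g$ is the closure of a divisor on $\mathcal{M}_g$, of class $a\lambda-\sum b_i\delta_i$, then its \emph{slope} is $a/\min b_i$. Let $s_g$ be the infimum of all such slopes. Harris and Morrison \cite{HMo} conjectured that
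\begin{equation}\label{eq:hm}
s_g\ge 6+\frac{12}{g+1},
\end{equation}
the right hand side being the slope of the Brill--Noether divisors.

\begin{question}\label{q:main}
In which genera does \eqref{eq:hm} fail, and by how much?
\end{question}

The first counterexample, in genus 10, is due to Farkas and Popa \cite{FP}. Further counterexamples are known in various special genera, see for instance \cite{Fk,FJP13,FJP}, and Bakker and Grushevsky \cite{BG} have shown that $s_g\to0$ as $g\to\infty$.

The question is of particular interest near the genus at which $s_g$ crosses $13/2$, the slope of the canonical class. The space $\barM_g$ is of general type for $g\ge22$ \cite{HM,EH,FJP}, and Farkas \cite{F19} has recently extended this to $g=19,20,21$. On the other side, $\barM_{16}$ is uniruled \cite{FV}. We address one of the two genera in between.

\begin{theorem}\label{thm:main}
We have
\[
s_{18}\le\frac{1200600175}{182847284}=6.5661\ldots<6+\frac{12}{19}=6.6315\ldots
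\]
In particular, the Slope Conjecture is false in genus 18. Moreover,
\[
s_{20}\le\frac{146939}{22946}=6.4036\ldots
\]
\end{theorem}

To our knowledge, no divisor violating \eqref{eq:hm} was known in genus 18. There is no Brill--Noether divisor in this genus, and the Petri divisor of \cite{EH} has slope $302/45=6.711\ldots$

\begin{remark}
Theorem \ref{thm:main} falls short of determining the Kodaira dimension of $\barM_{18}$, for which one would want $s_{18}<13/2$; see \S\ref{sec:remarks}. The inequality $s_{20}<13/2$ is due to Farkas \cite{F19}. We record the bound in genus 20 because it comes from the same proof, and make no claim about how it compares with his.
\end{remark}

\subsection{Rank two Brill--Noether loci}

For a smooth curve $X$ of genus $g$, let $B_k(X)$ be the scheme of stable rank 2 bundles $F$ with $\det F=\omega_X$ and $h^0(F)\ge k$. Bertram--Feinberg \cite{BF} and Mukai \cite{Mu} showed that its expected dimension is
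\[
\rho=3g-3-\binom{k+1}{2},
\]
and that its infinitesimal structure is governed by the \emph{Petri map}
\[
\mu_F:\Sym^2H^0(X,F)\to H^0(X,\Sym^2F).
\]
Our main outside input is the following.

\begin{theorem}[Teixidor i Bigas \cite{Te}]\label{thm:petri}
If $X$ is general, then $\mu_F$ is injective for every semistable rank 2 bundle $F$ with canonical determinant.
\end{theorem}

Thus, for general $X$, the scheme $B_k(X)$ is empty if $\rho<0$, and is smooth of dimension $\rho$ away from $B_{k+1}(X)$. When $\rho$ is $-1$ or $0$, the curves for which this fails give the non-abelian Brill--Noether divisors studied in \cite{FP,FJP13,F19}. Neither value occurs in genus 18, where the smallest locus is the sixfold $B_9(X)$.

\subsection{Canonical classes and excess fibers}

The sixfolds $B_9(X)$ have ample canonical class. Positivity of direct images therefore suggests pushing forward the top power of the relative canonical class. A precedent in rank 1 is Farkas's pullback of divisors along the map sending a curve of odd genus to its curve of minimal pencils \cite{Fr}.

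The difficulty is that only the \emph{virtual} class of the family can be computed, and Theorem \ref{thm:petri} says nothing about fibers over divisors in moduli. These might have excess dimension and contribute negatively. In \cite{FJP13,FJP}, the analogous fibers are ruled out by degeneration. We allow them, and show that their obstruction sheaves are nef.

In \S\ref{sec:moduli}, we construct the family $f:\cG\to\cU$ over a partial compactification of the moduli space of curves, its virtual class, and a divisor class $\K$ restricting to the canonical class of the general fiber. Theorem \ref{thm:main} follows from two statements.

\begin{theorem}\label{thm:pos}
For $(g,k)=(18,9)$ or $(20,10)$, the class $f_*(\K^{\rho+1}\cap[\cG]^\vir)$ is a limit of effective $\mathbb{Q}$-divisor classes on $\cU$.
\end{theorem}

\begin{theorem}\label{thm:class}
The class of Theorem \ref{thm:pos} equals
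\[
2\,(1200600175\,\lambda-182847284\,\delta)\quad\text{if }g=18,\qquad 54\,(146939\,\lambda-22946\,\delta)\quad\text{if }g=20.
\]
\end{theorem}

Theorem \ref{thm:pos} is proven in \S\ref{sec:pos}. In \S\ref{sec:test}, we reduce Theorem \ref{thm:class} to a finite sum of Taylor coefficients of one Schur function. We evaluate the sum and deduce Theorem \ref{thm:main} in \S\ref{sec:eval}.

\subsection{Conventions}

\begin{itemize}
\item The ground field is $\C$, and cycle classes have rational coefficients.
\item Throughout, $(g,k,\rho)$ is $(18,9,6)$ or $(20,10,2)$, and $n=g-1$. In both cases $n$ is odd, and $B_{k+1}(X)$ is empty for general $X$.
\item For a partition $\eta$, we write $h(\eta)$ for the product of its hook lengths, and $(a)_\eta=\prod_{(i,j)\in\eta}(a+j-i)$. We write $\sigma=(k,k-1,\ldots,1)$.
\end{itemize}

\section{Moduli spaces}\label{sec:moduli}

\subsection{Curves}

\begin{definition}
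Let $\cU$ be the moduli space of automorphism-free integral curves $X$ of arithmetic genus $g$ such that:
\begin{itemize}
\item $X$ is smooth, or has a single node or ordinary cusp, and
\item every rank 1 torsion-free sheaf $M$ on $X$ with $\chi(M)\le0$ has $h^0(M)\le4$.
\end{itemize}
\end{definition}

It suffices to check the second condition when $\chi(M)=0$, so it is open, by properness of the compactified Jacobian. Thus $\cU$ is a smooth open subset of Schubert's projective moduli space of pseudostable curves \cite{Sch}. Let $\pi$ be the universal curve and $\delta$ the divisor of singular curves. We have $\kappa=12\lambda-\delta$.

Fix a general curve $C$ of genus $n$. For $Z=p+q$ on $C$, let $\nu:C\to C_Z$ be the map contracting the subscheme $Z$ to a point. This gives a flat family over $C\times C$ of nodal curves, with cuspidal curves along the diagonal. Each $C_Z$ lies in $\cU$. Indeed, a sheaf $M$ as above embeds in the push-forward of a line bundle of degree at most $n$, and $C$ has no $g^4_n$ because $n<20$.

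Our test curves are $T_1=C\times\{q\}$ and the diagonal $T_2$. The Hodge bundle of the family is an extension of $(\cO_Z/\cO)^\vee$ by a trivial bundle, so $\lambda$ is the class of the diagonal. Also, $\kappa=(K_C+Z)^2$ has degree $2n$ on $T_1$ and degree 0 on $T_2$. Therefore,
\begin{equation}\label{eq:test}
(a\lambda-b\delta)\cdot T_1=a+(2g-14)b,\qquad (a\lambda-b\delta)\cdot T_2=(2g-4)(12b-a).
\end{equation}
A divisor missing both test curves has $a=b=0$, hence is empty. It follows that $\cU$ agrees with $\mathcal{M}_g\cup\Delta_0$ in codimension 1. In particular, $\lambda,\delta$ form a basis of its rational Picard group.

\subsection{Sheaves}

Let $\cN$ be the closure, in Simpson's moduli space of stable sheaves on the fibers of $\pi$, of the locus $\cN^\circ$ of rank 2 bundles with determinant $\omega$. The map $\cN^\circ\to\cU$ is smooth of relative dimension $3g-3$.

Every $F\in\cN$ has $\chi(F)=0$ and, by semicontinuity, carries a non-zero alternating form $F\otimes F\to\omega_X$. By stability, the form is perfect and unique up to scalar. A universal sheaf with such a form exists locally and is unique up to sign. This suffices to define Chern classes, and we suppress the ambiguity.

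If $F$ is not locally free, then it has no free summand at the singular point: otherwise, the form would take values in $\mathfrak m\omega_X$ and would not be perfect. Thus $F=\nu_*E'$, where $E'$ is a stable bundle with canonical determinant on the normalization. Such sheaves have codimension 3 in the fibers of $\cN\to\cU$.

Put $\Theta=-c_1(R\pi_*F)$. Because the determinant is fixed on the smooth locus of $X$, the class $\Theta$ is numerically proportional on fibers to Simpson's polarization, so is ample over $\cU$; see \cite[\S8.1]{HL}. By the definition of $\cU$, a strictly semistable sheaf of rank 2 with $\chi=0$ has at most 8 sections. The locus in $\cN$ where $h^0(F)\ge k$ is therefore projective over $\cU$.

\subsection{The virtual class}\label{sec:vir}

We use Mumford's description of $H^0(F)$ as an intersection of isotropic subspaces, as in \cite{BF,Mu}. Choose an effective relative Cartier divisor $D$ of large degree on the universal curve. One exists because, for $m\gg0$, a sufficiently positive twist of $\pi_*\omega^m$ has a nowhere vanishing section. The bundle $V=\pi_*(F(D)/F(-D))$ on $\cN$ is symplectic under the residue pairing. It has Lagrangian subbundles
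\[
L_1=\pi_*F(D),\qquad L_2=\pi_*(F/F(-D)),
\]
whose fibers meet in $H^0(F)$.

\begin{definition}
Let $Y_i=\Gr(k,L_i)$, viewed inside the isotropic Grassmann bundle $\IG(k,V)$. Define $\cG=Y_1\cap Y_2$, and let $f:\cG\to\cU$ be the projection.
\end{definition}

Thus $f$ is projective, and $\cG$ parametrizes pairs $(F,W)$ with $W\subset H^0(F)$ of dimension $k$. Let $\cE$ be the restriction to $\cG$ of the normal bundle of $Y_2$, and let $\fC\subset\cE$ be the normal cone of $\cG$ in $Y_1$. We set $[\cG]^\vir=0^![\fC]$. This class has relative dimension $\rho$ over $\cU$. By Theorem \ref{thm:petri}, the intersection $Y_1\cap Y_2$ is transverse over a general $X$, and equals $B_k(X)$.

The cotangent space of $\IG(k,V)$ over $\cN$ is $W\cdot W^\perp\subset\Sym^2V$, and the conormal space of $Y_i$ is $W\cdot L_i$. A covector conormal to $Y_2$ which kills the tangent space of $Y_1$ over $\cN$ thus lies in $\Sym^2H^0(F)$. At a point over $\cN^\circ$, the induced functional on $H^1(\End_0F)$ is its image under $\mu_F$ \cite{BF,Mu}. Hence, at such a point,
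\begin{equation}\label{eq:obs}
\ker\left(\cE^\vee\to\Omega_{Y_1/\cU}\right)\subset\ker\mu_F.
\end{equation}

The push-forward of $[\cG]^\vir$ to $\cN$ is the Schur $Q$-polynomial $Q_\sigma$ in the Chern classes of $V-L_1-L_2=-R\pi_*F$, by the formula for Lagrangian degeneracy loci \cite{FPr,Mu}. Recall that $Q_\sigma=2^ks_\sigma$ \cite[III.8]{Mac}. In other words, the class is
\begin{equation}\label{eq:Q}
Q=2^ks_\sigma(p_1,p_3,p_5,\ldots),\qquad p_j=\tfrac12\,j!\,\ch_j(-R\pi_*F),
\end{equation}
where the Schur function is written in terms of power sums, of which only the odd ones appear. Note that $\Theta=2p_1$.

\subsection{The canonical class}

On $\cN^\circ$, write the Chern roots of $F$ as $\frac12c_1(\omega)\pm x$. Grothendieck--Riemann--Roch gives
\[
-\Theta=\pi_*x^2-\lambda+\tfrac14\delta,\qquad K_{\cN^\circ/\cU}=c_1(R\pi_*\End_0F)=4\pi_*x^2+3\lambda.
\]
Thus $K_{\cN^\circ/\cU}=-4\Theta+7\lambda-\delta$. Over a general curve, the normal bundle of $B_k(X)$ is $\Sym^2W^\vee$, and $\Theta=2c_1(W^\vee)$ by Serre duality. Adjunction leads us to define
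\begin{equation}\label{eq:K}
\K=\frac{k-7}{2}\,\Theta+7\lambda-\delta,
\end{equation}
which equals $K_{\cN^\circ/\cU}+\frac{k+1}2\Theta$ on $\cN^\circ$. This class is ample over $\cU$.

\section{Positivity}\label{sec:pos}

In this section, we prove Theorem \ref{thm:pos} by examining each irreducible component of the cone $\fC$. We are free to remove closed subsets of codimension 2 from $\cU$, and do so to arrange that:
\begin{itemize}
\item the normalization of any $X\in\cU$ has no pencil of degree at most $(g-2)/2$, and
\item the singular curves are nodal, and their normalizations satisfy Theorem \ref{thm:petri}.
\end{itemize}
Indeed, smooth curves with such a pencil have codimension 4, and both conditions hold at the general point of $\delta$.

\subsection{Invariants of the Petri kernel}

Let $F\in\cN$ be a sheaf on $X$. Any non-zero $\xi\in\Sym^2H^0(F)$ may be written as $\sum_{i=1}^ms_i\otimes s_i$ with $s_1,\ldots,s_m$ independent. At a smooth point $x\in X$, with a chosen trivialization of $\omega_X|_x$, form the skew-symmetric matrix $\phi(x)=(s_i(x)\wedge s_j(x))$. The number
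\begin{equation}\label{eq:trace}
\tr\big(\phi(x_1)\phi(x_2)\cdots\phi(x_r)\big)
\end{equation}
is obtained by contracting $\xi(x_1,x_2)\otimes\cdots\otimes\xi(x_r,x_1)$ with the alternating forms at the $x_i$. It is therefore a homogeneous polynomial of degree $r$ in $\xi$, defined in families.

\begin{lemma}\label{lem:trace}
Suppose that $\xi\ne0$, and that $\sum s_i(x)\otimes s_i(x)=0$ at all smooth points $x$. Then, some trace \eqref{eq:trace}, with $r\ge1$ and the $x_i$ general, is non-zero.
\end{lemma}

\begin{proof}
Otherwise, every element of the non-unital algebra generated by the $\phi(x)$ is nilpotent, so these matrices kill a common vector $v\neq0$. This says that $s_i\wedge\sum v_js_j=0$ for all $i$. The $s_i$ therefore lie in a rank 1 subsheaf $M\subset F$.

By stability $\chi(M)<0$, so $m\le4$. The relation $\sum s_i^2=0$ forces $m\ge3$. The $s_i$ thus define a non-degenerate map of degree at most $g-2$ from the normalization of $X$ to a smooth conic or quadric surface. In either case, we obtain a pencil of degree at most $(g-2)/2$, a contradiction.
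\end{proof}

\subsection{Vertical components}

\begin{proposition}\label{prop:vertical}
Let $\fC'$ be a component of $\fC$ which does not dominate $\cU$. Then, $f_*(\K^{\rho+1}\cap0^![\fC'])$ is effective.
\end{proposition}

\begin{proof}
The class is zero unless $\fC'$ maps onto a prime divisor, in which case it is a multiple of that divisor. Let $X$ be a general point of the divisor, and let $\fC''$ be a component of the fiber of $\fC'$ over $X$, with support $S\subset\cG$. We need to show that $\Theta^{\rho+1}\cap0^![\fC'']$ has non-negative degree.

Suppose first that no sheaf in $S$ is locally free. By Theorem \ref{thm:petri} on the normalization, the image of $S$ in $\cN$ has dimension at most $\rho-3$, so the degree is zero.

Otherwise, $Y_1\to\cU$ is smooth at the general point of $S$. Consider the cokernel of $T_{Y_1/\cU}\to\cE$ at the generic point of $S$. On a projective resolution $\widetilde S\to S$, it extends to a quotient bundle $\cE|_{\widetilde S}\to\cE'$. The normal cone is invariant under translation by the image of the tangent bundle \cite[Lemma 3.2]{BeF}, hence so is each of its components. The proper transform of $\fC''$ in $\cE|_{\widetilde S}$ is therefore the pre-image of a cone $\overline\fC\subset\cE'$, and $0^![\fC'']$ is the push-forward of $0^![\overline\fC]$.

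We claim that $\cE'$ is nef. Let $\Gamma\to\widetilde S$ be a map from a smooth projective curve, and let $\mathcal A$ be a line subbundle of $\cE'^\vee|_\Gamma$. By \eqref{eq:obs} and continuity, every non-zero vector of $\cE'^\vee\subset\Sym^2V$ is a tensor $\xi$ as in Lemma \ref{lem:trace}. The curve $X$ is fixed, so for fixed points $x_i$, the trace \eqref{eq:trace} defines a section of $\mathcal A^{-r}$. By the lemma, one of these sections is non-zero. Thus $\deg\mathcal A\le0$, proving the claim.

Finally, the intersection of a cone in a nef bundle with the zero section has non-negative degree against powers of a nef class. This is the positivity theorem of Fulton--Lazarsfeld, see \cite[\S8.2.A]{Laz}.
\end{proof}

\subsection{Horizontal components}

By transversality over the general curve, a component of $\fC$ dominating $\cU$ has multiplicity 1 and is of the form $\cE|_B$, where $B$ is a component of $\cG$. Its contribution to the virtual class is $[B]$. The variety $B$ maps birationally to its image in $\cN$, and we denote the normalization of the image by $B^\nu$. We continue to write $f$ for the map to $\cU$.

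\begin{lemma}\label{lem:adjunction}
For $m$ sufficiently divisible, the adjunction isomorphism on the generic fiber extends to an inclusion $\cO(mK_{B^\nu/\cU})\subset\cO(m\K)$ of sheaves on $B^\nu$.
\end{lemma}

\begin{proof}
Sheaves which are not locally free occur in codimension at least 2 on $B^\nu$, by the dimension bound in the previous proof. We may thus work locally on $\cN^\circ$.

There, the locus $h^0\ge k$ is the pre-image, under a map to a space of symmetric matrices, of the variety $\Sigma$ of matrices of corank at least $k$. The variety $\Sigma$ is normal, and the matrices of larger corank have codimension at least 2 in it. On their complement, the normal bundle is $\Sym^2W^\vee$, the square of whose determinant is canonically $\cO((k+1)\Theta)$. Hence $2K_\Sigma$ is Cartier, and the line bundle predicted by adjunction is $\K$.

Being a quotient of a vector space by an orthogonal group, $\Sigma$ has log terminal singularities, so its index one cover $\Sigma'$ is Gorenstein. Let $B'$ be a component of the pre-image of $B$ in $Y=\cN^\circ\times\Sigma'$ which dominates $B$. If $c$ is its codimension, then $B'$ is a component of the zero scheme of $c$ equations, namely those of the graph, and these are transverse at its generic point. Comparing their Koszul complex with a resolution of $\cO_{B'}$ gives a map
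\[
\omega_{B'}=\mathcal{E}xt^c(\cO_{B'},\omega_Y)\to\omega_Y|_{B'},
\]
which is generically the adjunction isomorphism.

Composing with the trace from the normalization of $B'$, we see that the relative canonical divisor of this normalization is at most the pullback of $\K$. The normalization is finite over $B^\nu$, with effective ramification divisor, so the same inequality holds on $B^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Proposition \ref{prop:vertical}, it remains to consider $f_*(\K^{\rho+1}\cap[B^\nu])$. Choose a smooth projective compactification $\overline\cU$, and a smooth projective model $\widetilde f:\widetilde B\to\overline\cU$ which maps to $B^\nu$ over $\cU$.

Viehweg's theorem \cite[Theorem III]{Vi} states that, for a surjective morphism of smooth projective varieties, the direct image $\widetilde f_*\omega^m_{\widetilde B/\overline\cU}$ is weakly positive for all $m\ge1$. In particular, its determinant is pseudo-effective. By Lemma \ref{lem:adjunction}, its restriction to $\cU$ embeds in $f_*\cO(m\K)$. The two sheaves have the same rank, because the generic fiber of $B^\nu$ is smooth. Thus $c_1(f_*\cO(m\K))$ is a limit of effective classes.

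Since $\K$ is relatively ample, Grothendieck--Riemann--Roch gives
\[
c_1(f_*\cO(m\K))=\frac{m^{\rho+1}}{(\rho+1)!}\,f_*(\K^{\rho+1}\cap[B^\nu])+O(m^\rho).
\]
We conclude by letting $m\to\infty$.
\end{proof}

\section{Test curves}\label{sec:test}

We return to the full space $\cU$. By \eqref{eq:test} and \eqref{eq:K}, we need three numbers: the degree of $\Theta^\rho$ on a fiber of $f$, and the degrees of $f_*(\Theta^{\rho+1}\cap[\cG]^\vir)$ on $T_1$ and $T_2$.

\subsection{Gluing}

We describe sheaves on $C_Z$ by generalized parabolic bundles, following \cite{Bh,NR}. Let $E$ be a rank 2 bundle on $C$ with determinant $K_C(Z)$. The residue makes $E|_Z$ a symplectic space of dimension 4. A Lagrangian $\Lambda\subset E|_Z$ defines a sheaf
\[
F=\ker(\nu_*E\to E|_Z/\Lambda=\Lambda^\vee)
\]
on $C_Z$. If $\Lambda$ generates $E|_Z$ over $\cO_Z$, then $F$ is locally free and $E=\nu^*F$. Otherwise, $\Lambda$ is an $\cO_Z$-submodule, and $F=\nu_*E'$ with $\det E'=K_C$. In both cases, $F$ has a perfect alternating form with values in $\omega$. The construction of \S\ref{sec:vir} and the formula \eqref{eq:Q} therefore apply to any family of pairs $(E,\Lambda)$.

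\begin{lemma}\label{lem:stable}
If $h^0(F)\ge k$, then the following are equivalent: $F$ is stable, $E$ is semistable, $E$ is stable.
\end{lemma}

\begin{proof}
The slope of $E$ is $n$. There is no line subbundle of degree $n$, as otherwise $h^0(E)\le8$. Thus the last two conditions are equivalent.

A line subbundle $M\subset E$ of degree greater than $n$ gives a subsheaf $M(-Z)\subset F$ with $\chi\ge0$, so stability of $F$ implies semistability of $E$. If $E$ is stable, then all rank 1 subsheaves of $F$ have $\chi\le0$. Then $F$ is semistable, and it is stable because it has more than 8 sections.
\end{proof}

Let $T$ be $T_1$ or $T_2$. The pairs $(E,\Lambda)$ over $T$ with $F$ stable form a space which is proper over $\cN|_T$, as the choices of $E$ between $F$ and $F(D)$ form a closed subset of a Quot scheme. This space is isomorphic to $\cN|_T$ over $\cN^\circ|_T$. Because $\cN-\cN^\circ$ has positive codimension in every fiber, the Gysin pullback of $[\cN]$ to $T$ is the class of the closure of $\cN^\circ|_T$. Refined intersections commute with Gysin pullback and proper push-forward, so we may compute our degrees on the space of pairs. By Lemma \ref{lem:stable}, we may take this to be the Lagrangian Grassmann bundle over the space of stable $E$.

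As in \cite{LNP}, we pass to a smooth compact space by a Hecke modification. Let $N$ be the moduli space of stable rank 2 bundles on $C$ with determinant $K_C(o)$, and let $P\to N$ be the $\P^1$-bundle of quotient lines at the point $o$. The kernels form a family $E_0$ of semistable bundles with determinant $K_C$. After a finite cover of $T$, twisting $E_0$ by a square root of $\cO(Z)$ gives a family of semistable bundles $E$.

Over the stable bundles $E_0$, the space $P$ is again a $\P^1$-bundle. Let $y$ be the class of the quotient line, normalized by half the determinant. Then $-y$ has degree 1 on the fibers of this second projection. By Lemma \ref{lem:stable}, the degeneracy locus lies over the stable locus, so the degree we want is
\begin{equation}\label{eq:integral}
\int_P(-y)\int_T\int_{\mathsf{LG}(E|_Z)}\Theta^{\rho+1}Q.
\end{equation}
For a fiber of $f$, we omit $\int_T$ and replace $\rho+1$ by $\rho$.

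\subsection{Integration over $P$}

For a family of rank 2 bundles on $C$, write $x^2=\frac14c_1^2-c_2$. Newstead's classes $\alpha,\beta,\gamma$ are defined by the K\"unneth decomposition
\[
x^2=\tfrac14\beta-\psi-\tfrac12\alpha\otimes[\mathrm{pt}],\qquad\psi^2=\gamma\otimes[\mathrm{pt}].
\]
Introduce variables $t,\chi,z$ by
\[
\alpha=4(t+\chi z),\qquad\beta=4z^2,\qquad\gamma=-8tz^2.
\]
Then, for any even power series $G$, we have
\begin{equation}\label{eq:nabla}
\int_CG(x)=-\chi G'(z)-tG''(z).
\end{equation}

All of our expressions are homogeneous, so we set $z=1$. Write $A=t+\chi$ and $H=\partial/\partial t$, taken at fixed $\chi$. Give $A$ weight 1 and $t$ weight 3. A polynomial of degree $3n-3$ in $\alpha,\beta,\gamma$ becomes an even polynomial $\Omega(t,\chi)$ of weight at most $3n-3$. Let $I(\Omega)=\int_P(-y)\,\Omega$, where $\Omega$ is evaluated on $E_0$.

\begin{proposition}\label{prop:finite}
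We have
\begin{equation}\label{eq:finite}
I(\Omega)=8^{1-n}\sum_{\substack{i,\chi\ge0\\ i+\chi\le(n-1)/2}}\binom ni\,(H-2)^{n-i}(H+2)^i\,\Omega(t,\chi)\Big|_{t=0},
\end{equation}
where the terms with $\chi=0$ are counted with weight $1/2$.
\end{proposition}

\begin{proof}
Thaddeus's formula \cite{Th} states that, if $a+2b+3c=3n-3$ and $e=a+c+1-n$, then
\[
\int_N\alpha^a\beta^b\gamma^c=(-1)^{n-c}\frac{n!\,a!}{(n-c)!\,e!}\,2^{2n-2-c}(2^e-2)\,\mathsf B_e.
\]
Here $\mathsf B_e$ is a Bernoulli number, and the right side is zero if $e<0$.

Let $\Psi$ be obtained from $\Omega$ by replacing each monomial $A^at^c$ with $t^c\,\mathsf B_{a+1}(A+\frac12)/(a+1)$, where $\mathsf B_{a+1}(\cdot)$ is the Bernoulli polynomial. Then $\Psi$ is odd, has weight at most $3n-2$, and satisfies
\begin{equation}\label{eq:diff}
\Psi(t,\chi+\tfrac12)-\Psi(t,\chi-\tfrac12)=\Omega(t,\chi).
\end{equation}
Since $\mathsf B_e(\frac12)=(2^{1-e}-1)\mathsf B_e$, Thaddeus's formula reads $\int_N\Omega=4^{1-n}H^n\Psi(0,0)$.

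We have $y^2=z^2$, and the Hecke modification replaces $\alpha$ with $\alpha+2y$, leaving $\beta,\gamma$ unchanged. Integrating along $P\to N$, we get
\begin{equation}\label{eq:even}
I(\Omega)=-4^{1-n}\cdot\tfrac12\left(H^n\Psi(0,\tfrac12)+H^n\Psi(0,-\tfrac12)\right).
\end{equation}

Now consider the operator
\[
\cR=(H-2)e^{\partial_\chi/2}+(H+2)e^{-\partial_\chi/2}.
\]
In the coordinates $(A,t)$, we have $\partial_\chi=\partial_A$ and $H=\partial_A+\partial_t$, so
\[
\tfrac12\cR=\partial_t\cosh(\partial_A/2)+\partial_A\cosh(\partial_A/2)-2\sinh(\partial_A/2).
\]
This lowers weight by at least 3, whence $\cR^n\Psi=0$. Evaluating at the origin,
\[
\sum_{i=0}^n\binom ni(H-2)^{n-i}(H+2)^i\,\Psi(0,\tfrac n2-i)=0.
\]
Use \eqref{eq:diff} to write each $\Psi(t,\frac n2-i)$ as the average of the $\Psi(t,\pm\frac12)$, plus a signed sum of values of $\Omega$. By \eqref{eq:even}, the averages contribute $-2^n4^{n-1}I(\Omega)$. By parity, the remaining terms for $i$ and $n-i$ are equal. This gives \eqref{eq:finite}.
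\end{proof}

\subsection{The integrands}

From now on, $Q=Q(t,\chi)$ denotes \eqref{eq:Q} evaluated at $p_j=\chi+jt$. By the Jacobi--Trudi formula,
\begin{equation}\label{eq:det}
Q(t,\chi)=2^k\det(h_{2i-j})_{1\le i,j\le k},\qquad\sum_mh_mv^m=(1-v)^{-\chi}e^{tv/(1-v)}.
\end{equation}
Put $d=3n+1$, $\mathsf c=\cosh\partial_\chi$, $\mathsf s=\sinh\partial_\chi$, and
\[
\Phi=A^{\rho+1}Q,\qquad\Phi'=\frac{d\,\Phi-AH\Phi}{t},\qquad\Phi''=A^{\rho+1}H^2Q.
\]

\begin{proposition}\label{prop:integrands}
The degree of $\Theta^\rho$ on a fiber of $f$ is $2^\rho I(\Omega_0)$, and the degree of $f_*(\Theta^{\rho+1}\cap[\cG]^\vir)$ on $T_i$ is $2^{\rho+1}I(\Omega_i)$, where
\begin{align*}
4\Omega_0={}&(\mathsf s-H)(A^\rho Q),\\
4\Omega_1={}&-\tfrac\chi6\Phi'-\tfrac23\Phi''+\left[-\tfrac43d+\tfrac{10t+\chi}3H-\tfrac{n-2}4H^2+\tfrac t{12}H^3\right]\Phi\\
&+\left[2tH-\tfrac d2\right]\mathsf c\Phi+\left[\tfrac32\chi-\tfrac72t+\tfrac n4H-\tfrac t4H^2\right]\mathsf s\Phi,\\
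4\Omega_2={}&-\chi\Phi'-2\Phi''+\left[-5d+(11t+3\chi)H-(n-1)H^2\right]\Phi\\
&+\left[7tH-d\right]\mathsf c\Phi+\left[3\chi-12t+nH-tH^2\right]\mathsf s\Phi.
\end{align*}
\end{proposition}

\begin{proof}
The Chern roots of $E$ are $\frac12(K_C+Z)\pm x$. Those of $E|_Z$ are $\pm y_1,\pm y_2$, where $y_1,y_2$ are the values of $x$ at $p,q$. We have $-R\pi_*F=-R\pi_*E+\Lambda^\vee$. By Riemann--Roch and \eqref{eq:nabla}, the first summand contributes
\[
\chi z^j+jz^{j-1}\left(t-\tfrac18\pi_*Z^2\right)
\]
to $p_j$. The degree of $\pi_*Z^2$ is $4-2n$ on $T_1$ and $8-8n$ on $T_2$.

Write $P_j=\partial/\partial p_j$ and $\varphi(y)=\sum_{j\text{ odd}}y^jP_j$. We integrate over $\mathsf{LG}(E|_Z)$ by localization. The tangent bundle is $\Sym^2\Lambda^\vee$, and at the four fixed points, $\Lambda^\vee$ contributes $\frac12(\pm y_1^j\pm y_2^j)$ to $p_j$. The integration thus amounts to applying the operator
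\[
\cK(y_1,y_2)=\frac1{2y_1y_2}\left(\frac{\sinh\frac{\varphi(y_1)+\varphi(y_2)}2}{y_1+y_2}-\frac{\sinh\frac{\varphi(y_1)-\varphi(y_2)}2}{y_1-y_2}\right).
\]
We then integrate over $T$ by \eqref{eq:nabla}. Setting $\nabla=\chi\partial_y+t\partial_y^2$, evaluated at $y=1$, the operators in the three cases are
\[
\cK(1,1),\qquad-\nabla\cK(y,1)+\tfrac{n-2}4H\cK(1,1),\qquad-\nabla\cK(y,y)+(n-1)H\cK(1,1).
\]

We have $\varphi(1)=\partial_\chi$ and $\varphi'(1)=H$. Write $H_1=\varphi''(1)$ and $H_2=\varphi'''(1)$. Then $4\cK(1,1)=\mathsf s-H$, and
\begin{align*}
4\nabla\cK(y,1)={}&\chi\left(\tfrac12\mathsf cH-\tfrac32\mathsf s-\tfrac12H_1+H\right)\\
&+t\left(\tfrac12\mathsf cH_1+\tfrac14\mathsf sH^2-\tfrac32\mathsf cH+\tfrac72\mathsf s-\tfrac13H_2-\tfrac1{12}H^3+H_1-2H\right),\\
4\nabla\cK(y,y)={}&\chi\left(\mathsf cH-3\mathsf s-H_1+2H\right)\\
&+t\left(\mathsf cH_1+\mathsf sH^2-6\mathsf cH+12\mathsf s-H_2+4H_1-6H\right).
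\end{align*}

It remains to eliminate $H_1$ and $H_2$. The polynomial $p_1^{\rho+1}s_\sigma$ is homogeneous of degree $d$, and Euler's identity says that $H_1\Phi=\Phi'$. Consequently,
\[
t\,\mathsf cH_1\Phi=(d-AH)\mathsf c\Phi-H\mathsf s\Phi.
\]

Next, the Virasoro operator
\[
\sum_j(j+2l)\,p_jP_{j+2l}+\tfrac12\sum_{a+b=2l}ab\,P_aP_b,\qquad l\ge1,
\]
acts on Schur functions by removing rim hooks of length $2l$, with weights; see \cite{KR}. It kills $s_\sigma$, since $\sigma$ has no hook of even length. With $D_j=jP_j$, the identity is
\[
\Big(\sum_jp_jD_{j+2l}+\tfrac12\sum_{a+b=2l}D_aD_b\Big)s_\sigma=0.
\]
Now $H=\sum D_j$, $H_1=\sum(j-1)D_j$ and $H_2=\sum(j-1)(j-2)D_j$. Summing over $l$ at $p_j=\chi+jt$ gives
\[
(tH_2+tH_1+2\chi H_1+2H^2)Q=0.
\]
As $H_1,H_2$ commute with $p_1$, we obtain $tH_2\Phi=-(t+2\chi)\Phi'-2\Phi''$. Substitution yields the stated formulas.
\end{proof}

\section{Evaluation}\label{sec:eval}

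Formulas \eqref{eq:finite} and \eqref{eq:det} and Proposition \ref{prop:integrands} reduce Theorem \ref{thm:class} to exact arithmetic. We give an expansion which avoids the determinant, and record the intermediate values.

\subsection{The staircase Schur function}

\begin{lemma}\label{lem:series}
For $\varepsilon=\pm1$, put $a=\frac14(2\chi-2k-1+\varepsilon)$ and $b=\frac14(2\chi+2k+1+\varepsilon)$. As power series in $t$ whose coefficients are rational functions of $\chi$, we have
\[
Q(t,\chi)=2^k\frac{(\chi)_\sigma}{h(\sigma)}\,e^{(\chi+\varepsilon)t/2-t^2/8}\sum_\eta\frac{(a)_\eta(b)_\eta}{(\chi)_\eta}\cdot\frac{(-2t)^{|\eta|}}{h(\eta)^2}.
\]
\end{lemma}

\begin{proof}
It suffices to check each coefficient when $a$ is a large integer, in which case so is $\chi$. Take variables $x_1,\ldots,x_\chi$, and write $x_i^2=1+v_i$.

Suppose $\varepsilon=1$. The exponents in the bialternant formula for $s_\sigma(x)$ are the first $a$ even integers and the first $\chi-a$ odd integers, counting from 0. After division by $x$, the corresponding functions are $(1+v)^{i-1/2}$ for $0\le i<a$, together with a basis of the polynomials in $v$ of degree less than $\chi-a$. By the Cauchy--Binet formula,
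\[
s_\sigma(x)=\pm\prod_ix_i\prod_{i<j}(x_i+x_j)\sum_{\ell(\eta)\le a}\det\left[\binom{i-1/2}{l_j}\right]s_\eta(v),\qquad l_j=\eta_j+\chi-j.
\]
Up to a constant independent of $\eta$, the $a\times a$ determinant is
\[
\prod_{i<j}(l_i-l_j)\prod_j(-1)^{l_j}\frac{\Gamma(l_j-a+3/2)}{l_j!},
\]
which is proportional to $(-1)^{|\eta|}(a)_\eta(b)_\eta/\big(h(\eta)(\chi)_\eta\big)$.

In degrees at most $\chi$, the power sums of the $v_i$ are independent. Specialize the first to $2t$ and the rest to zero. Then $p_j(x)=\chi+jt$ and $s_\eta(v)=(2t)^{|\eta|}/h(\eta)$, and the prefactor becomes a constant times $e^{(\chi+1)t/2-t^2/8}$. The overall constant is fixed by the hook-content formula at $t=0$.

If $\varepsilon=-1$, then the roles of even and odd exponents are exchanged. The argument is the same, using $(1+v)^{i+1/2}$ and omitting $\prod x_i$.
\end{proof}

To evaluate at an integer $\chi\in[0,k]$, choose $\varepsilon$ so that $a=-s$ is an integer, and take the limit. The smallest surviving $\eta$ is the rectangle with $s$ columns and $s+\chi$ rows, so $Q(t,\chi)$ vanishes to order $s(s+\chi)$ in $t$. To the order needed below, only hooks and partitions with at most three columns contribute. Define $u_m(\chi)$ by
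\[
2^{-\binom{k+1}2}e^{-4\tau}Q(2\tau,\chi)=\sum_mu_m(\chi)\frac{\tau^m}{m!}.
\]

\subsection{Genus 18}

Here $n=17$ and $k=9$. The non-zero $u_m(\chi)$ needed are listed below. In addition, $u_{18}(3)=87516$ and $u_{19}(3)=-1108536$.

\begin{center}\footnotesize
\begin{tabular}{r|rrrrr}
$m$&$u_m(5)$&$u_m(6)/2^9$&$u_m(7)$&$u_m(8)/2^9$&$u_m(9)$\\ \hline
8&&&$-1$&&\\
9&&&$-34$&$1$&$2672838$\\
10&&&$-593$&$32$&$10271113$\\
11&&&$-6838$&$512$&$32714818$\\
12&&&$-55623$&$5252$&$59473141$\\
13&&&$-303366$&$36340$&$-175926138$\\
14&$-429$&&$-690767$&$153160$&$-2095335763$\\
15&$-10010$&&$5868958$&$108192$&$-7570198878$\\
16&$-64636$&$-1430$&$79928348$&$-3508728$&$7546710892$\\
17&$514488$&$-34034$&$462444408$&$-23571978$&$199787374600$\\
18&$9998924$&$-236912$&$434094472$&$-25205200$&\\
19&$22855480$&$1226108$&$-19265863504$&$602473888$&
\end{tabular}
\end{center}

Substituting into \eqref{eq:finite}, the series $Q(t,\chi)$ make the following contributions.

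\begin{center}\footnotesize
\begin{tabular}{r|rrr}
$\chi$&$2^{22}I(\Omega_0)$&$2^{22}I(\Omega_1)$&$2^{22}I(\Omega_2)$\\ \hline
3&$-299919869964$&$-154029906950634$&$-936984125316096$\\
5&$2815886999282500$&$471464299391224750$&$3165781688582656000$\\
6&$6106557908385792$&$1653360379496497152$&$10556796925007364096$\\
7&$-226032897547069956$&$-37233581864337191186$&$-201829797484623225344$\\
8&$1072628950003351552$&$156784413707161567232$&$809025232448807501824$\\
9&$-855516612914999604$&$-121675321011222438066$&$-620915880268424139264$\\ \hline
sum&$2^{16}\cdot24177995$&$2^{15}\cdot5538347861$&$2^{15}\cdot36508948512$
\end{tabular}
\end{center}

Thus $\Theta^6=24177995$ on a fiber. If $f_*(\Theta^7\cap[\cG]^\vir)=a\lambda-b\delta$, then \eqref{eq:test} reads
\[
a+22b=5538347861,\qquad32(12b-a)=36508948512,
\]
so $a=1216478595$ and $b=196448603$. Since $\K=\Theta+7\lambda-\delta$, we conclude that
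\begin{align*}
f_*(\K^7\cap[\cG]^\vir)&=a\lambda-b\delta+7\cdot24177995\,(7\lambda-\delta)\\
&=2401200350\,\lambda-365694568\,\delta.
\end{align*}

\subsection{Genus 20}

Here $n=19$ and $k=10$. We need $u_{21}(4)=1385670$ and the following values.

\begin{center}\footnotesize
\begin{tabular}{r|rrrrr}
$m$&$u_m(6)$&$u_m(7)/2^{10}$&$u_m(8)$&$u_m(9)/2^{10}$&$u_m(10)$\\ \hline
13&&&$-274836$&&\\
14&&&$-2857400$&$210399$&\\
15&&&$-23592576$&$1956234$&$98682952872$\\
16&$-1430$&&$-148047576$&$14079884$&$6987677646$\\
17&$-63206$&&$-577954806$&$74034488$&$-1846565674590$\\
18&$-1230528$&$-4862$&$613501008$&$218394216$&$-11431493170784$\\
19&$-11975548$&$-218348$&$33705204048$&$-461823824$&$-25643657961236$\\
20&$-18595756$&$-4333368$&$318393685656$&$-9811318196$&$124126896805476$\\
21&$1024694244$&$-44605008$&$1528804888856$&$-51503231976$&
\end{tabular}
\end{center}

We obtain $I(\Omega_0)=8626$, $I(\Omega_1)=1202412$ and $I(\Omega_2)=7693056$. By \eqref{eq:test}, the push-forward of $(\Theta/2)^3$ is $233496\,\lambda-37266\,\delta$. Since $\K=\frac32\Theta+7\lambda-\delta$,
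\begin{align*}
f_*(\K^3\cap[\cG]^\vir)&=27\big(233496\,\lambda-37266\,\delta+8626\,(7\lambda-\delta)\big)\\
&=54\,(146939\,\lambda-22946\,\delta).
\end{align*}
This completes the proof of Theorem \ref{thm:class}.

\begin{remark}
The formulas of \S\ref{sec:test} may be checked against known values. For $(n,k)=(13,8)$, Proposition \ref{prop:finite} gives $I(Q)=3$, the number of bundles found in \cite{FJP13}. For $(g,k,\rho)=(10,7,-1)$, we get $I(\Omega_1)=13$ and $I(\Omega_2)=80$, recovering the class $7\lambda-\delta$ of the divisor of \cite{FP}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorems \ref{thm:pos} and \ref{thm:class}, there are effective divisors on $\cU$ of class $a\lambda-b\delta$, with $a/b$ arbitrarily close to the stated bound. Removing a multiple of $\delta$ from such a divisor only decreases $a/b$. We may therefore assume that its closure in $\barM_g$ contains no boundary divisor, and has class $a\lambda-\sum b_i\delta_i$ with $b_0=b$.

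By \cite[Corollary 1.2]{FP}, if the closure of a divisor on $\mathcal{M}_g$ has $a/b_0\le6.9$, then $b_i\ge b_0$ for all $i\le10$. Since $g\le20$, the slope is $a/b$. \qed

\section{Remarks toward general type in genus 18}\label{sec:remarks}

We end by indicating, without proof, where one might look for the remaining gain of about $0.067$. In genus 20, where the fibers of $f$ are surfaces, our bound improves on \eqref{eq:hm} by much more than in genus 18. One would therefore like to replace the sixfold $B_9(X)$ with a variety of smaller dimension.

A natural candidate is the scheme $\Gamma(X)$ of pairs $(Z,F)$, where $Z\in\Sym^2(X)$ and $F$ is a stable bundle with canonical determinant and 10 sections on the genus 19 curve $X_Z$. Its expected dimension is 1. The analog of Theorem \ref{thm:petri} is missing, because $Z$ is not general.

\begin{question}
For a general curve $X$ of genus 18, is $\Gamma(X)$ a smooth curve? If so, does the square of the relative canonical class of the family push forward to a class of slope less than $13/2$?
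\end{question}

\end{document}
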